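# Diameter-perfect Lee codes: the complete list of linear parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Horak and Grošek excluded linear perfect Lee codes of minimum distance 5 in dimensions 7 to 12. Their theorem is a case of the Golomb–Welch conjecture, which is the odd-distance half of Etzion's problem on diameter-perfect Lee codes. That half was recently settled by Chen, Huang and Luo. We prove that no linear diameter-perfect Lee code has even distance $d\ge8$ in any dimension $n\ge3$. This completes the solution of Etzion's problem for linear codes. Without linearity, we show that each even $d\ge12$ can occur in only finitely many dimensions.

## 1. Introduction

Write $|x|=\sum|x_i|$ for $x\in\mathbb Z^n$, and let $\mathcal B_r=\{x:|x|\le r\}$. Put
$$\mathcal A(2r+1)=\mathcal B_r,\qquad \mathcal A(2r+2)=\mathcal B_r\cup(\mathcal B_r+e_1).$$
The set $\mathcal A(d)$ has diameter $d-1$. Hence a code $\mathcal C\subseteq\mathbb Z^n$ with minimum distance at least $d$ has upper density, measured on cubes, at most $1/|\mathcal A(d)|$. If equality holds, $\mathcal C$ is *diameter perfect*, or a $DPL(n,d)$ code. The usual definition by tilings [5] implies this condition. A code is *linear* if it is a lattice. A linear $DPL(n,2r+1)$ code is exactly a linear perfect $r$-error-correcting Lee code.

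### Previous results

Linear $DPL(n,d)$ codes exist when $n\le2$ or $d\le4$ [3, 4]. Minkowski's lattice packing of octahedra gives one for $(n,d)=(3,6)$. Etzion [3] asked whether other parameters occur, and Horak and AlBdaiwi [5] conjectured that none do. This extension of the Golomb–Welch conjecture is discussed in [6, §2].

* **Odd $d$.** Horak and Grošek [6] excluded linear codes with $d=5$ and $7\le n\le12$. Leung and Zhou [7] did so for all $n\ge3$. In two preprints of October 2026, Chen, Huang and Luo excluded all odd $d\ge5$ for $n\ge3$, both for lattices [1] and for arbitrary codes [2].
* **$d=6$.** Zhang and Ge [8] proved that for $n\ge3$ a linear code exists exactly when $n\in\{3,11\}$.
* **Even $d\ge8$.** The packing argument of [4] excludes $d$ that is large in terms of $n$. I know of no such $d$ for which the problem was settled, even for linear codes.

### New results

**Theorem 1.** There is no linear $DPL(n,d)$ code with $n\ge3$ and even $d\ge8$.

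**Theorem 2.** Let $n\ge3$ and $k\ge4$. Suppose that a $DPL(n,2k)$ code exists, not necessarily linear or periodic. Then:

(a) $2n\ge k^2$;

(b) $2n\equiv0$ or $1\pmod k$;

(c) if $k\ge6$, then $n$ is bounded in terms of $k$.

Combining Theorem 1 with the results above gives the full classification. The theorem of Horak and Grošek is its case $d=5$, $7\le n\le12$.

**Corollary.** A linear $DPL(n,d)$ code exists if and only if $n\le2$, or $d\le4$, or $(n,d)\in\{(3,6),(11,6)\}$.

The proofs of Theorems 1 and 2 are self-contained and need no computer. We do not settle the nonlinear problem for $d=6$ or for the parameters left by Theorem 2.

Several tools are adapted from Chen, Huang and Luo [1, 2]: the partition of directions, invariant averaging, the shell identities, Lemma 3, the second-moment scheme of §4, and identity (10). The new ingredients are a Fisher inequality (§3) and the arguments of §§5–7 for the two residue classes that survive §4.

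## 2. Local structure

Throughout, $\mathcal C$ is a $DPL(n,2k)$ code with $n\ge3$ and $k\ge4$, and
$$r=k-1,\qquad m=2n.$$

### Vectors and shells

The $m$ vectors $\pm e_i$ are called *directions*. Vectors $u,v$ are *compatible* if $|u+v|=|u|+|v|$. We write $u\preceq v$, and say that $u$ is *below* $v$, if $u$ and $v-u$ are compatible.

The *multiplicity* of a direction $a$ in $u$ is the largest $j$ with $ja\preceq u$. The *support* of $u$ is the set of directions of multiplicity at least 1, and $s(u)$ is its size. A direction is *heavy* if its multiplicity is at least 2, and $t(u)$ counts the heavy directions. The *defect* of $u$ is $\delta(u)=|u|-s(u)$. The *type* of $u$ is the partition formed by its multiplicities.

Let
$$S_j=\{u:|u|=j\},\quad P_j=S_j\cup S_{j-2}\cup\cdots,\quad \sigma_j=|S_j|,\quad N_j=|P_j|.$$
We abbreviate
$$A=\sigma_r,\qquad B=\sigma_{r-1},\qquad D=\sigma_{r-2}.$$
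Differentiating $\sum\sigma_jx^j=((1+x)/(1-x))^n$ gives $j\sigma_j=mN_{j-1}$. Hence
$$j\sigma_j=m\sigma_{j-1}+(j-2)\sigma_{j-2},\qquad \sigma_{j-1}\le \tfrac jm\sigma_j,\qquad N_{j-1}\le\tfrac jmN_j. \tag{1}$$
There are $2^s\binom ns\binom{j-1}{s-1}$ vectors in $S_j$ with support size $s$. It follows that $\sum_{S_{j+1}}\delta\, g(s)=j\sum_{S_j}g(s)$ for every function $g$. In particular,
$$\sum_{S_j}\delta=(j-1)\sigma_{j-1},\qquad \sum_{S_j}\delta(\delta-1)=(j-1)(j-2)\sigma_{j-2}. \tag{2}$$

Let $T_j$ count the compatible pairs $(z,a)$, and $\Phi_j$ the pairwise compatible triples $(z,a,b)$, where $z\in S_j$ and $a,b$ are directions. Then $T_j=\sum_{S_j}(m-s)=\sum_{S_{j+1}}s$ and $\Phi_j=\sum_{S_{j+1}}s(m-s)$. Therefore
$$T_j=(j+1)\sigma_{j+1}-j\sigma_j,\qquad \Phi_j=(j+1)T_{j+1}-jT_j. \tag{3}$$

### Normalisation

A *double ball* is the union of the balls of radius $r$ about two adjacent points. It has $2N_r$ points and contains at most one codeword. We may assume that every double ball contains exactly one.

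For lattices this is automatic. In general, the density condition gives large cubes in which the proportion of empty double balls tends to zero. So there are arbitrarily large cubes with no empty double ball, and we replace $\mathcal C$ by a pointwise limit of its translates.

Consider two grid edges with a common endpoint $x$. The codewords in their double balls are either equal or both at distance $k$ from $x$. So all codewords have the same parity of coordinate sum, which we take to be even. It follows that the sets $c+P_r$, $c\in\mathcal C$, partition the points of parity $r$. In particular:

> $(*)$ If $0\in\mathcal C$, every vector of norm $k+1$ is below exactly one codeword of norm $2k$.

Fix a translation-invariant mean $M$ on the bounded functions on $\mathbb Z^n$, scaled so that $M(1_{\mathcal C})=1$. We call $M(1_E)$ the *mass* of a set $E$. Each parity class has mass $N_r$. By invariance, incidences at bounded distance between points and codewords can be averaged from either side. For a lattice we take $M$ to be summation over $\mathbb Z^n/\mathcal C$.

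### Holes and blocks

Put $I=\mathcal C+P_{r-1}$. The points of parity $k$ outside $I$ are exactly the points at distance $k$ from some codeword. We call them *holes*. Their mass $H=N_r-N_{r-1}$ satisfies
$$A-B\le H\le A-B+D.$$

The *blocks* of a hole $x$ are the vectors $x-c$ of norm $k$, with $c\in\mathcal C$. Each neighbour $x-a$ is within distance $r$ of exactly one codeword. So **the supports of the blocks partition the $m$ directions**. Let $W(x)$ be the number of blocks and $Z(x)$ the sum of their defects. Then
$$Z=kW-m\equiv\rho\pmod k,\qquad\text{where } \rho=(-m)\bmod k\in\{0,\dots,r\}. \tag{4}$$

Let $X_j(x)$ count the directions that have multiplicity at least $j$ in their block. Functions on holes are extended by zero. We have
$$Z=\sum_{j\ge2}X_j,\qquad M(X_j)=T_{k-j},\qquad M(Z)=rA.$$
If $0\in\mathcal C$, each $u\in S_k$ is a hole with $u$ as one of its blocks. We write $X'_j(u)$ and $Z'(u)$ for the contributions of its other blocks. These are the vectors $u-v$ with $v\in\mathcal C\cap S_{2k}$ and $u\preceq v$.

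### Three estimates

**Lemma 3** (cf. [1, 2]). Let $|w|=L$, and let $f_i(w)$ count the vectors of norm $i$ below $w$. Then $f_i(w)/\binom Li$ is symmetric about $L/2$ and nonincreasing for $i\le L/2$.

*Proof.* Assume that $w$ has nonnegative coordinates. Then $f_i(w)$ is the coefficient of $x^w$ in $h_ih_{L-i}$, where $h_i$ is the complete symmetric polynomial. The sequence $f_i$ is symmetric and unimodal, being the rank sequence of a product of chains. For $1\le\alpha\le\beta$ with $\alpha+\beta=L+1$, Newton's identity gives
$$\beta h_\beta h_{\alpha-1}-\alpha h_\alpha h_{\beta-1}=\sum_{j\ge1}p_j\,(h_{\beta-j}h_{\alpha-1}-h_{\alpha-j}h_{\beta-1}),$$
where $p_j$ is the power sum. By unimodality, each bracket has nonnegative coefficients. So $\alpha f_\alpha\le(L+1-\alpha)f_{\alpha-1}$. ∎

**Lemma 4.** Let $0\in\mathcal C$, let $a$ be a direction, let $2\le i,j\le k$, and put $L=2k-i-j$. Then
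$$m\sum_{u\in S_k,\ ia\preceq u}X_j'(u)\le
\begin{cases}\Phi_{L-r}\binom{L}{k-i}\big/\binom Lr&\text{if }L\ge r,\\[1mm] m(m-1)\binom L{k-i}&\text{if }L<r.\end{cases}$$

*Proof.* The sum equals $\sum_{b\ne-a}\sum_wf_{k-i}(w)$. Here $w=v-ia-jb$, and $v$ runs over the codewords of norm $2k$ above $ia+jb$.

For fixed $b$, distinct vectors $w$ are at distance greater than $2r$. If $L\le r$, there is therefore at most one $w$. If $L\ge r$, no vector of norm $L-r$ is below two of them. Every vector below $w$ is compatible with $a$ and $b$, so in that case
$$\sum_b\sum_wf_{L-r}(w)\le\Phi_{L-r}/m.$$
Since $L-r\le k-i\le r$, Lemma 3 finishes the proof. ∎

**Lemma 5.** If $g$ is even and $g\notin\mathcal C-\mathcal C$, then $I\cap(I+g)$ has mass at most $2N_{r-2}=2(r-1)B/m$.

*Proof.* For each nonzero vector $v$, fix a direction $a_v$ in its support. Write a point of the intersection as $x=c+z=g+c'+z'$, with $c,c'\in\mathcal C$ and $z,z'\in P_{r-1}$. Then $v=z-z'=g+c'-c$ is nonzero. So $a_v\preceq z$ or $-a_v\preceq z'$.

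In the first case, $x-a_v\in(c+P_{r-2})\cap(g+c'+P_r)$. This point determines $c$ and $c'$, hence $v$ and $x$. So such points $x$ have mass at most $N_{r-2}$. The second case is symmetric, using $x+a_v$. ∎

## 3. A Fisher inequality: proof of Theorem 2(a)

Let $y$ be at distance exactly $r$ from a codeword $c_0$, and let $y-c_0$ have $\nu$ zero coordinates. We define a geometry at $y$.

* Its *points* are the $n+\nu=m-s(y-c_0)$ directions compatible with $y-c_0$.
* Its *lines* are the vectors $\ell=c-y$ of norm $k+1$, with $c\in\mathcal C$. A line contains the directions in its support.

Every line is compatible with $y-c_0$, so it contains only points. By $(*)$, two distinct non-opposite points lie on exactly one line, and each point is heavy in exactly one line. Opposite points lie on no common line. If the point $a$ lies on $\lambda_a$ lines, then the hole $y+a$ has $\lambda_a+1$ blocks. They are $y+a-c_0$ and the vectors $a-\ell$ for the lines $\ell$ through $a$.

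Let $\beta(y)$ be the number of lines. Every element of $\mathbb Z^n$ at distance $k+1$ from one codeword is at distance exactly $r$ from another. Hence
$$M(\beta)=\sigma_{k+1}. \tag{5}$$

**Lemma 6.** If $\nu=1$, then $\beta\ge n$. If $\nu\ge2$, then $\beta\ge n+1$. If $\nu\ge2$ and $n+\nu\ge7$, then $\beta\ge n+\nu$.

*Proof.* As in Bose's proof of Fisher's inequality, $\beta$ is at least the rank of the Gram matrix $J+\Delta$ of the incidence vectors of the points. Here $J$ is the all-ones matrix and $\Delta$ is block diagonal. It has an entry $\lambda_a-1$ for each point whose opposite is not a point, and a block
$$\begin{pmatrix}\lambda_a-1&-1\\-1&\lambda_{-a}-1\end{pmatrix}$$
for each opposite pair. Note that $\lambda_a\ge2$ whenever some opposite pair of points does not involve $a$.

If $\nu=1$, delete one member of the opposite pair. What remains of $\Delta$ is a nonnegative diagonal matrix with at most one zero on its diagonal. So the remaining $n\times n$ Gram matrix is positive definite.

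If $\nu\ge2$, then $\Delta$ is positive semidefinite. Its kernel is spanned by the indicator vectors of the pairs with $\lambda_a=\lambda_{-a}=2$. These are not in the kernel of $J$, so $J+\Delta$ has nullity at most $\nu-1$.

If such a pair exists, every other point is the intersection of one of the two lines through $a$ with one of the two lines through $-a$. This forces $n+\nu\le6$. Otherwise $J+\Delta$ is nonsingular. ∎

**The case $n=3$.** Here $\sigma_j=4j^2+2$. The shell $S_r$ has $6$ vectors with $\nu=2$ and $12(r-1)$ with $\nu=1$. Averaging $\beta-1\ge0$ and using (5) gives
$$16r+16\ge18+24(r-1).$$
This is false for $r\ge3$.

**The case $n=4$.** Here $\sigma_j=8j(j^2+2)/3$. The numbers of vectors in $S_r$ with $\nu=3,2,1$ are $8$, $24(r-1)$ and $16(r-1)(r-2)$. For them $\beta-1$ is at least $6$, $4$ and $3$, respectively. So
$$16(r^2+2r+2)\ge48(r^2-r+1),$$
which is again false for $r\ge3$.

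**The case $5\le n\le k$.** Every line has norm $k+1>n$, so it has a heavy point. If $\nu\ge2$, there are at least as many lines as points. Each line then has exactly one heavy point.

Let $0\in\mathcal C$, and take the codeword $v$ of norm $2k$ above $re_1+2e_2$. Choose $w\preceq v-re_1-2e_2$ with $|w|=2$. At $y=(r-2)e_1+w$ we have $\nu\ge2$. But both $e_1$ and $e_2$ are heavy in the line $v-y$, a contradiction.

**The case $n>k$.** Now $\nu\ge2$ and $n+\nu\ge7$ always hold, so $\sigma_{k+1}\ge T_r$. By (1) and (3),
$$(k^2+k-m)\sigma_k\le(k-1)(k+2)\sigma_{k-1}.$$
Hence $m(k^2+k-m)\le(k-1)k(k+2)$. For $k+1\le m\le k^2-1$, the left side is at least $(k-1)(k+1)^2$, which is too large. So $m\ge k^2$. ∎

From now on $m\ge k^2$. By (1),
$$A\ge(r+2)B,\qquad B\ge(r+3)D. \tag{6}$$

We need one more consequence of the geometry, for two small cases.

**Lemma 7.** The holes with $W\ge k+2$ have mass at least $37$ if $(k,m)=(4,16)$, and at least $2640$ if $(k,m)=(5,26)$.

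*Proof.* Call a line *full* if it has $k+1$ points. The number of full lines at $y$ has mean $2^{k+1}\binom n{k+1}$. It never exceeds
$$f=\left\lfloor\frac{m-1}{k+1}\left\lfloor\frac{m-2}k\right\rfloor\right\rfloor,$$
which equals $9$ and $16$ in the two cases.

Suppose that $y$ has a full line $\ell$. At least $m-3k-1$ points $a$ have neither $a$ nor $-a$ on $\ell$. Each of these lies on at least $k+1$ lines, so $W(y+a)\ge k+2$. Since a hole has $m$ neighbours, the required mass is at least
$$\frac{m-3k-1}{mf}\,2^{k+1}\binom n{k+1}.$$
This equals $112/3$ and $2640$, respectively. ∎

## 4. The congruence: proof of Theorem 2(b)

We must exclude $1\le\rho\le r-1$.

### The case $k\ge5$

Put $Y=X_2+X_3$. Then $M(Y)=rA-(r-2)D$ and $M(Z-Y)=(r-2)D$. At every hole,
$$(Y-\rho)(Y-\rho-k)+r(Z-Y)\ge0. \tag{7}$$
Indeed, if $\rho<Y<\rho+k$, then $Z\ge\rho+k$ by (4).

Expand $Y^2$ over ordered pairs of blocks. If a block of defect $\delta$ contributes $\epsilon$ to $Y$, then $\epsilon^2\le\delta^2-5(\delta-\epsilon)$, because $\delta>\epsilon$ forces $\epsilon\ge2$. By (2), the diagonal terms have mean at most
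$$rA+r(r-1)B-5(r-2)D.$$
By Lemma 4 and (3), the off-diagonal terms have mean at most
$$\begin{aligned}
&\frac r{r-1}\Phi_{r-2}+\frac{2r}{r-2}\Phi_{r-3}+\frac{r(r-1)}{(r-2)(r-3)}\Phi_{r-4}\\
&\quad\le r^2A+rB-\frac{r^2(r-2)}{r-1}D+\frac{r(5-r)}{r-2}T_{r-3}\\
&\quad\le r^2A+rB-(r-1)(r-2)D.
\end{aligned} \tag{8}$$
For $r=4$, the last step uses $T_1\le2D$.

Averaging (7) over the holes therefore gives
$$0\le r^2B-2\rho rA+\rho(\rho+k)(A-B+D)+(r-2)(2\rho+r-3)D.$$
The right side is convex in $\rho$, so it suffices to show that it is negative at both endpoints. We use (6). At $\rho=1$ it equals
$$-(r-2)\bigl(A-(r+1)B\bigr)+(r^2-2r+4)D\le(10-3r)D<0.$$
At $\rho=r-1$ it equals
$$-r(r-2)B+(5r^2-13r+10)D\le-(r^3-4r^2+7r-10)D<0.$$

### The case $k=4$

Since $m$ is even, only $\rho=2$ must be excluded, and then $m\ge18$. We have $Z\in\{2,6,10,\dots\}$ and $X_2\le Z\le3X_2$. So at every hole,
$$(X_2-2)(Z-6)\ge0. \tag{9}$$

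In the expansion of $X_2Z$, the diagonal terms have mean $\sum_{S_4}t\delta=\frac12m^3+m^2-m$.

For the off-diagonal terms, define $\varphi$ on $S_5$ to be $3,6,\frac32,5$ on the types $221,32,41,5$, respectively, and zero otherwise. For $v\in S_8$ put
$$g(v)=\sum_{u\preceq v,\ |u|=4}t(u)\delta(v-u),\qquad \hat g(v)=\sum_{z\preceq v,\ |z|=5}\varphi(z).$$
The function $g$ vanishes on the types $1^8$, $21^6$ and $31^5$. The other nineteen types give:

| type | $g$ | $\hat g$ | type | $g$ | $\hat g$ | type | $g$ | $\hat g$ |
|---|---|---|---|---|---|---|---|---|
| 221111 | 12 | 12 | 41111 | 6 | 6 | 53 | 11 | 18.5 |
| 22211 | 24 | 27 | 4211 | 16 | 16.5 | 611 | 8 | 8 |
| 2222 | 36 | 36 | 422 | 23 | 24 | 62 | 10 | 12.5 |
| 32111 | 15 | 15 | 431 | 16 | 18 | 71 | 5 | 6.5 |
| 3221 | 24 | 30 | 44 | 14 | 15 | 8 | 3 | 5 |
| 3311 | 18 | 18 | 5111 | 9 | 9.5 | | | |
| 332 | 22 | 33 | 521 | 13 | 17 | | | |

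Thus $g\le\hat g$. By $(*)$, the off-diagonal terms have mean at most $\sum_{S_5}\varphi=\frac32m^3-\frac32m^2+2m$. Also
$$M(X_2)=\tfrac12m^3-m^2+m,\quad M(Z)=\tfrac12m^3+m,\quad H=\tfrac16m^3-\tfrac12m^2+\tfrac43m-1.$$
Averaging (9) gives $0\le-\frac12m^2+9m-12$, which is false for $m\ge18$. ∎

## 5. Linear codes with $\rho=0$

In this section and the next, $\mathcal C$ is a lattice. Let $G=\mathbb Z^n/\mathcal C$, with even subgroup $G_0$ and odd coset $G_1$. Both have $N_r$ elements, and $P_r$ and $P_{r-1}$ inject into $G$. We regard the holes and $I$ as lying in $G$.

Let $\bar u$ be the sum of the directions in the support of $u$. For a hole $x$, define the vector
$$\eta(x)=\sum_{u\text{ a block of }x}(u-\bar u).$$
It is a sum of $Z(x)$ directions. Every block represents $x$, and the vectors $\bar u$ sum to zero because the supports partition the directions. Hence
$$W(x)\,x=\eta(x)\quad\text{in }G. \tag{10}$$

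Now let $m=kq$, so that $q\ge k$. By (1), the number of holes with $Z=0$ is at least
$$H-\frac{rA}k\ge \frac{N_r}k-N_{r-1}\ge\frac{q-r}{m}N_r>0.$$
By (10), all of them satisfy $qx=0$. So they lie in one coset of $K=\{x\in G_0:qx=0\}$. Put $\Gamma=qG_0$. Then $qx\in\Gamma$ for every hole $x$, and
$$|\Gamma|=\frac{N_r}{|K|}\le\frac m{q-r}\le m. \tag{11}$$
Every prime dividing $|K|$ divides $q$. So every divisor of $N_r$ that is coprime to $q$ divides $|\Gamma|$.

**The case $k=4$.** Here $N_3=16q(2q^2+1)/3$, so $|\Gamma|\ge(2q^2+1)/3$. This contradicts (11) for $q\ge5$.

If $q=4$, then $N_3=64\cdot11$, so $|K|\le64$. There are $H=575$ holes, and at least $511$ of them have $Z\ge4$. Since $\sum Z=4\cdot516$, at most five have $Z\ge8$, that is, $W\ge6$. This contradicts Lemma 7.

**The case $k=5$.** Here $N_4=1+n^2(2n^2+10)/3$ is coprime to $2n$. So $|\Gamma|=N_4>m$, contradicting (11).

**The case $k=6$.** Here $n=3q\ge18$ and $N_5=2qR/5$, where $R=2n^4+20n^2+23$. The only possible common prime of $R$ and $q$ is $23$, and if $23\mid q$ then $23^2\nmid R$. So $|\Gamma|\ge R/115>m$, contradicting (11).

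**The case $k\ge7$.** Fix a direction $a$. Consider the holes
$$u=(k-3)a+w,$$
where $w$ is a sum of three directions on distinct axes, all different from the axis of $a$. There are $Q=(m-2)(m-4)(m-6)/6$ choices of $w$. Since $\delta(u)=k-4$, we have $Z'(u)\equiv4\pmod k$. Call $w$ *low* if $Z'(u)=4$. We bound the number of low vectors from both sides.

*Lower bound.* We have
$$\sum_wX_j'(u)=\sum_b\sum_v\binom{s'}3.$$
Here $b\ne-a$, and $v$ runs over the codewords of norm $2k$ above $(k-3)a+jb$. The number $s'\le k+3-j$ counts the directions other than $a$ in the support of the remainder $v-(k-3)a-jb$. For fixed $b$, the minimum distance gives the following.

* For $j=2$, no two remainders share two directions. Thus $\sum_{b,v}\binom{s'}2\le(m-2)(m-4)(m-3)/2$. Also $\binom{s'}3\le\frac r3\binom{s'}2$.
* For $j=3$, the remainders have disjoint supports. Thus $\sum_{b,v}s'\le(m-2)^2$. Also $\binom{s'}3\le\frac{r(r-1)}6s'$.
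* For each $j\ge4$, there is at most one remainder. These values of $j$ contribute at most $(m-1)\binom k4$ in total.

So the average of $Z'(u)$ over $w$ is at most
$$r+\frac{3r}{m-6}+\frac{r(r-1)(m-2)}{(m-4)(m-6)}+\frac{(m-1)\binom k4}{Q}.$$
Since $m\ge k^2$ and $k\ge7$, the last three terms are at most $\frac12$, $1$ and $\frac14$. The average is therefore less than $k+1$. Every $w$ that is not low has $Z'(u)\ge k+4$. Hence the number of low vectors exceeds
$$\frac{3Q}k>\frac{m^2(m-12)}{2k}. \tag{12}$$

*Upper bound.* If $w$ is low, then $W(u)=q+1$ and $\eta(u)=u-\bar u+\eta'$. Here $\eta'$ is a sum of four directions, none of them in the support of $u$. By (10), $qu=\eta'-a-w$ in $G$. So the vector $\xi=w-\eta'$ represents an element of $\Gamma-a$. It also satisfies $w\preceq\xi$ and $|\xi|\le7$.

If $k\ge8$, each element of $G$ has at most one representative of norm at most $7$. So there are at most $\binom73|\Gamma|\le35m$ low vectors. This contradicts (12).

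If $k=7$, two such representatives of the same element have disjoint supports. Since $\binom s3\le5s$ for $s\le7$, there are at most $5m|\Gamma|$ low vectors. Here $q$ is even, so $q\ge8$, $m\ge56$ and $|\Gamma|\le m/2$. The resulting bound $5m^2/2$ contradicts (12).

So no linear code has $\rho=0$.

## 6. Linear codes with $\rho=r$

Now $m\equiv1\pmod k$. So $k$ is odd, $r\ge4$ is even, and $m\ge k^2+1$. Put $q=(m+r)/k$, an even integer.

The holes lie in $G_1$. Call a hole *ordinary* if $Z=r$, and *exceptional* if $Z\ge r+k$. For an ordinary hole, (10) says that $\eta(x)$ is the unique representative of $qx$ in $P_r$.

Let $E$ be the number of exceptional holes. Then
$$\sum_{\text{holes}}(Z-r)=r(A-H)\le rB,\qquad\text{so}\quad E\le rB/k. \tag{13}$$
For $(k,m)=(5,26)$ we have $B=2938$. Then $E<2351$, contradicting Lemma 7. In all remaining cases, either $r=4$ and $m\ge36$, or $r\ge6$. Therefore
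$$m\ge8r+2,\qquad m\ge9r-6. \tag{14}$$

By (1), $N_{r-3}\le(r-1)(r-2)B/m^2\le B/(rk)$. So the number $U=B+N_{r-3}+E$ of elements of $G_1$ that are not ordinary holes satisfies
$$U\le\Bigl(1+\frac1{rk}+\frac rk\Bigr)B<2B. \tag{15}$$

### Step 1: multiplication by $q$ is a bijection $G_1\to G_0$

Otherwise $q\kappa=0$ for some nonzero $\kappa\in G_0$. There are $T_{r-1}\ge(m-r+1)B$ pairs $(x,a)$ in which $a$ is heavy in a block of the hole $x$. We divide them into three classes.

* The pairs with $x$ exceptional number at most $rB+rE$, by (13).
* The pairs with $x$ ordinary and $x+\kappa$ not ordinary number at most $rU$.
* In the other pairs, $\eta(x)=\eta(x+\kappa)$. If $-a$ is not heavy at $x$, then $a\preceq\eta(x)$. So $a$ is heavy at $x+\kappa$, and $x-2a\in I\cap(I-\kappa)$. If $-a$ is heavy at $x$, then $x-2a\in I\cap(I-4a)$. By Lemma 5, there are at most $4(r-1)B$ such pairs.

Adding these bounds gives $m\le9r-7+3/k$, contrary to (14).

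### Step 2: $4qa=2a$ in $G$ for every direction $a$

Let $J_a$ be the set of $z\in S_{r-1}$ that are compatible with $a$ and for which $z+2a$ is ordinary. Put
$$T=T_{r-1}=rA-(r-1)B=(m-r+1)B+(r-2)D.$$
There are $T/m$ vectors $u\in S_k$ above $2a$. In the next two displays, $u$ runs over these vectors. The inequality $t\delta\le t+\delta(\delta-1)$ and (2) give
$$m\sum_u\delta(u)=\sum_{S_k}t\delta\le T+r(r-1)B.$$
Lemma 4 and $\Phi_i\le(i+1)T_{i+1}$ give
$$m\sum_uZ'(u)\le\sum_{j=2}^r\frac r{k-j}\Phi_{r-j}+m^2\le r(T_1+\dots+T_{r-1})+m^2\le r^2A+m^2.$$
Thus $m\sum_u(Z(u)-r)\le T+2r(r-1)B+m^2$. Each exceptional $u$ has $Z(u)-r\ge k$, and $r(r-2)D\ge 8\sigma_2>m^2$. Hence
$$m|J_a|\ge\frac{rT-2r(r-1)B-m^2}k>\frac{r(m-3r+3)}kB\ge\Bigl(\frac m2+r-1\Bigr)B.$$
The last inequality is equivalent to $m\ge8r+2$.

The same bound holds for $-a$. Since both sets lie in $S_{r-1}$,
$$|J_a\cap J_{-a}|>2(r-1)B/m.$$
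Put $g=(2q-1)a$. For $z\in J_a$ we have $qz+g=\eta(z+2a)-a\in I$. Likewise $qz-g\in I$ for $z\in J_{-a}$. By Step 1, distinct $z$ give distinct $qz$. So $|I\cap(I+2g)|>2(r-1)B/m$, and Lemma 5 forces $2g=0$.

### Step 3: the contradiction

Let $\mathcal Y$ be the set of vectors in $S_r$ that have a heavy direction. By (1) and (2),
$$|\mathcal Y|\ge\sum_{S_r}\Bigl(\delta-\binom\delta2\Bigr)\ge(r-1)B\Bigl(1-\frac{(r-1)(r-2)}{2m}\Bigr). \tag{16}$$

For $y\in\mathcal Y$, choose a heavy direction $a$, and let $x\in G_1$ satisfy $qx=y$. By (15), $x$ is an ordinary hole for all but fewer than $2B$ choices of $y$.

Suppose that $x$ is ordinary. Then $\eta(x)=y$, so $x$ has a block $3a+z'$ with $z'\in S_{r-2}$. Put $z=z'-a\in P_{r-1}$. By Step 2, in $G$ we have
$$qz=q(x-4a)=y-2a,$$
and the vector $y-2a$ lies in $P_{r-2}$. By Step 1, there are at most $N_{r-2}$ possible vectors $z$. The pair $(z,a)$ determines $y$.

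If $|z|=r-1$, then $-a\preceq z$, which leaves at most $r-1$ choices of $a$. The pairs with $|z|<r-1$ number at most $mN_{r-3}\le(r-2)N_{r-2}$. Therefore
$$|\mathcal Y|<2B+(2r-3)(r-1)B/m.$$
Comparing with (16) gives
$$r-3<\frac{(r-1)(r^2+r-4)}{2m}.$$
For $r=4$ this says $m<24$. For $r\ge6$ it implies $r-3<(r-1)/2$, because $m>r^2+r-4$. Both are false.

Together with Theorem 2(a), (b) and §5, this proves Theorem 1. ∎

## 7. Arbitrary codes in large dimension: proof of Theorem 2(c)

We drop linearity, fix $k\ge6$, and suppose that codes exist for arbitrarily large $m$. Implied constants depend only on $k$. Note that $\sigma_j=m^j/j!+O(m^{j-1})$.

### Two lower bounds

Let $V(x)$ count the blocks of defect 1 at a hole $x$. We claim that
$$M\bigl(V(V-1)\bigr)\ge r^2A-O(m^{r-1}), \tag{17}$$
$$M\bigl(X_3(Z-k)\bigr)\ge(r-1)B-O(m^{r-2}). \tag{18}$$
Translate any codeword to $0$ and use $(*)$. The shell $S_{k+1}$ has $O(m^{k+1-e})$ vectors of defect at least $e$.

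A codeword of norm $2k$ and defect at least 3 lies above a vector of $S_{k+1}$ of defect at least 3. So there are $O(m^{r-1})$ such codewords. Hence all but $O(m^{r-1})$ vectors of type $221^{k-3}$ lie below a codeword of type $221^{2k-4}$.

There are $m^r/(2(r-2)!)+O(m^{r-1})$ vectors of type $221^{k-3}$. Each codeword of type $221^{2k-4}$ lies above $\binom{2k-4}{k-3}$ of them. It has $2\binom{2k-4}{k-2}$ ordered splittings into two vectors of norm $k$ and defect 1. The ratio of these numbers is $2r/(r-1)$, which proves (17).

Similarly, consider a codeword of norm $2k$ that has defect at least 4 and some multiplicity at least 3. It lies above a vector of defect 4 and norm at most $7\le k+1$. So there are $O(m^{r-2})$ such codewords. Hence all but $O(m^{r-2})$ vectors of type $321^{k-4}$ lie below a codeword of type $321^{2k-5}$.

There are $m^{r-1}/(r-3)!+O(m^{r-2})$ vectors of type $321^{k-4}$. The ratio of splittings to covered vectors is now $\binom{2k-5}{k-3}/\binom{2k-5}{k-4}=r/(r-2)$. Thus the off-diagonal part of $X_3Z$ has mean at least $r(r-1)B-O(m^{r-2})$. The diagonal part is at least $2X_3$, and $M(X_3)=(r-1)B+O(m^{r-2})$. This proves (18).

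### The case $\rho=0$

Since $k\mid Z$, at every hole
$$2kX_3(Z-k)\le Z(Z-k)+2k^2X_3(X_3-1). \tag{19}$$
For $X_3=0$ and $X_3=1$, this says $Z(Z-k)\ge0$ and $(Z-k)(Z-2k)\ge0$. For $X_3\ge2$, use $(2kX_3-Z)(Z-k)\le k^2X_3^2$.

In $Z^2$, the diagonal terms have mean $rA+r(r-1)B$. By Lemma 4, the off-diagonal terms not covered by (8) have mean $O(m^{r-2})$. So
$$M\bigl(Z(Z-k)\bigr)\le r^2B+O(m^{r-2}).$$
Also $M(X_3(X_3-1))=O(m^{r-2})$. Indeed, Lemma 4 bounds its off-diagonal terms, and its diagonal terms come from the $O(m^{k-4})$ vectors in $S_k$ of defect at least 4.

Averaging (19) and using (18) gives $2(r^2-1)B\le r^2B+O(m^{r-2})$. This is false for large $m$.

### The case $\rho=r$

Put $F=Z-r\ge0$ on the holes. As in (13), $M(F)\le rB$. Since $F\ge V-r$ and $M(V)\le rA$, (17) gives
$$M(FV)\ge rA-O(m^{r-1}). \tag{20}$$

Consider the geometry of §3 at an element $y$ for which $y-c_0$ has defect 0. It has $m-r$ points, so $\sum_\ell t(\ell)=m-r$. Summing over its points gives
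$$\sum_aZ(y+a)=r+\sum_\ell\bigl(s(\ell)\delta(\ell)-t(\ell)\bigr).$$
Since $s(\ell)\le k$ whenever $\delta(\ell)>0$, we get
$$\sum_aF(y+a)\le\theta(y):=r+k\sum_\ell\bigl(\delta(\ell)-t(\ell)\bigr).$$

If $3a\preceq\ell$, then $y+3a\in I$. Hence $\theta(y)\le r+k^2\sum_a1_I(y+3a)$. Lemma 5, applied with $g=3(a-b)$ for $a\ne b$, now gives
$$M(\theta^2)=O(N_r+mN_{r-1}+m^2N_{r-2})=O(m^r).$$

A block of defect 1 at $x$, with heavy direction $a$, yields such an element $y=x-a$. The pair $(y,a)$ determines both $x$ and the block. So the holes with $F>\sqrt m$ contribute at most $M(\theta^2)/\sqrt m$ to $M(FV)$. The other holes contribute at most $(\sqrt m+r)M(F)$. Thus $M(FV)=O(m^{r-1/2})$, which contradicts (20) for large $m$.

This completes the proof of Theorem 2. ∎
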